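# Gilbreath's conjecture after deleting a sparse set of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unconditionally that one can delete $O(x^{0.525}\log x)$ of the primes up to $x$ so that, in the triangle of iterated absolute differences of the remaining primes, all but finitely many rows begin with 1. We also determine exactly which i.i.d. integer sequences have the Gilbreath property. Finally, we show that the linear growth hypothesis in a theorem of Chase, Hunter and Tao has the optimal order, as they suspected. The proofs use an idea from the theory of iterated random folds $y\mapsto|\theta-y|$.

## 1. Introduction

For a finite sequence of integers put $G(a_1)=a_1$ and
$$G(a_1,\dots,a_n)=|G(a_1,\dots,a_{n-1})-G(a_2,\dots,a_n)|.$$
The numbers $G(a_1,\dots,a_n)$ form the left edge of the triangle of iterated absolute differences. The conjecture of Proth (1878) and Gilbreath (1958) says that $G(2,3,5,\dots,p)=1$ for every prime $p\ge3$.

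### Previous results

Odlyzko [9] verified the conjecture for the primes below $10^{13}$, and Colonna [5] reports a verification up to $1.5\cdot10^{15}$. The unconditional asymptotic results concern random models.

Chase [3] proved that almost surely $G(a_1,\dots,a_n)\in\{0,1\}$ for all large $n$, when the $a_n$ are independent and uniform on $\{0,\dots,F(n)-1\}$ with $2\le F(n)\le\frac1{10}\log\log n/\log\log\log n$.

The strongest result is due to Chase, Hunter and Tao [4, Theorem 1.3]. For each $\varepsilon>0$ there is $\delta>0$ such that the same conclusion holds for independent nonnegative integers $a_n$ satisfying:

- **(i)** almost surely $a_n\le\delta n$ for all large $n$;
- **(ii)** for all large $n$, $\mathbb P(a_n\in A)\le1-\varepsilon$ whenever $A$ contains no two consecutive integers.

This covers the Cramér model of the primes. They suspect that linear growth is the threshold in (i), but show failure only at growth $2^{n+1}$. For the primes themselves they give a criterion whose hypotheses are unproved. I know of no earlier result establishing the Gilbreath property, even eventually, for a set of primes of positive relative density.

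### New results

**Theorem 1.** *There is a set $\mathcal E$ of odd primes with*
$$|\mathcal E\cap[1,x]|\ll x^{0.525}\log x$$
*such that the primes $2<q_1<q_2<\cdots$ outside $\mathcal E$ satisfy*
$$G(2,q_1,\dots,q_n)=1\quad\text{for all sufficiently large }n.$$
*The exponent $0.525$ can be replaced by any $\vartheta\in(2/5,\,0.525]$ for which the gaps between consecutive primes up to $x$ are $O(x^\vartheta)$.*

In particular, $\vartheta=1/2+\varepsilon$ is admissible under the Riemann hypothesis.

**Theorem 2.** *Let $a_1,a_2,\dots$ be i.i.d., integer-valued and not constant. Let $g$ be the greatest common divisor of the differences of their possible values.*

1. *If $\mathbb E|a_1|<\infty$, then almost surely $G(a_1,\dots,a_n)\in\{0,g\}$ for all large $n$, and both values occur infinitely often.*
2. *If $\mathbb E|a_1|=\infty$, then almost surely $G(a_1,\dots,a_n)$ is unbounded.*

Thus the left edge is eventually $\{0,1\}$-valued if and only if $g=1$ and the mean is finite. For i.i.d. sequences, hypothesis (ii) requires two consecutive integers in the support. It therefore excludes supports such as $\{0,2,5\}$ and $\{0,6,10,15\}$, which Theorem 2 covers.

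**Theorem 3.** *There is a nondecreasing function $F$ with $4\le F(n)\le4n$ such that, for independent $a_n$ uniform on $\{0,\dots,F(n)-1\}$, almost surely $G(a_1,\dots,a_n)\ge n$ infinitely often.*

These variables satisfy (ii), so $\delta n$ cannot be replaced by $4n$ in (i).

Gilbreath's conjecture itself remains open. Theorem 1 needs the deletions, and it gives no explicit bound on the number of exceptional rows. The function in Theorem 3 is a step function, and regular growth such as $F(n)=n^2$ is not decided here.

### The method

Abrams, Landau, Landau, Pommersheim and Zaslow [1] proved a conjecture of Letac about random compositions of the folds $f_\theta(y)=|\theta-y|$. No single fold is a strict contraction. Their idea is to use an arithmetic hypothesis to find a finite word of folds that brings points close together. Further folds cannot undo this, and randomness makes the word occur.

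Each diagonal of a difference triangle is a composition of such folds, with parameters supplied by the neighbouring diagonal. We look for words that fold two possible inputs to the smallest distance parity allows. For example,
$$G(3,11,17)=2,\qquad G(3,11,23)=4.$$
After the word $(3,11)$, the primes 17 and 23 therefore act like twin primes. Unlike twin primes, such configurations can be proved to be plentiful. We combine these words with the tower argument of [4], which we reprove in the form we need.

## 2. Folds, switches and patterns

For a given sequence write $G[i,j]=G(a_i,\dots,a_j)$, and call $j-i$ the *depth* of this entry. The function $G$ is unchanged when its arguments are reversed. On words of length at least two it is translation invariant and positively homogeneous. Intervals of indices are intervals of integers.

The definition of $G$ gives
$$G[1,n]=f_{\theta_1}\circ\cdots\circ f_{\theta_{n-1}}(a_n),\qquad\theta_i=G[i,n-1].\tag{1}$$
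In particular, modulo 2, $G[1,n]$ equals $a_n$ plus a function of the parities of the earlier terms.

A **switch of width $\Delta$** is a triple $(w;b,b')$, where $w$ is a possibly empty word of integers and $b,b'\in\mathbb Z$, such that $\Delta=|G(wb)-G(wb')|$ is odd.

**Lemma 4.** *Let $(w;b,b')$ be a switch of width $\Delta$. For every integer word $u$ and every $d>\Delta$, the numbers $G(uwb)$ and $G(uwb')$ do not both lie in $\{0,d\}$.*

*Proof.* By (1), these numbers arise from $G(wb)$ and $G(wb')$ by the same folds, which have integer parameters. Such a fold does not increase the distance between two integers, and it preserves the parity of that distance. The final distance is therefore odd and at most $\Delta$. So it is neither $0$ nor $d$. ∎

The next observation goes back to [3].

**Lemma 5.** *Let $y_0,\dots,y_m\in[0,d]$. If all the differences $|y_i-y_{i-1}|$ lie in $\{0,d\}$ and are not all zero, then all $y_i$ lie in $\{0,d\}$.*

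*Proof.* Some adjacent pair is $\{0,d\}$, and all the $y_i$ are congruent modulo $d$. ∎

Let $K\subset[1,n]$ be an interval. A **right pattern of height $D$ on $K$** consists of

- a nonincreasing map $\lambda:K\to[2,D]$, whose values we call *levels*, and
- a nondecreasing map $\iota:[2,D]\to[1,\min K-1]$.

The pattern **holds** for $a_1,\dots,a_n$ if
$$G[\iota(\lambda(j)),\,j]\in\{0,\lambda(j)\}\quad\text{for all }j\in K.\tag{2}$$
A **left pattern** is the mirror image of this notion, that is, a right pattern for the reversed sequence $a_n,\dots,a_1$. On an empty interval we impose no condition.

A pattern restricts to any subinterval of $K$. If its levels there are at most $D'\le D$, it restricts to a pattern of height $D'$. Counting monotone maps shows that the number of right patterns of height $D$ on $K$ is at most
$$\binom{n+D}{D}^2\le(n+1)^{2D}.\tag{3}$$
The same bound holds for left patterns.

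**Lemma 6** (the tower argument of [4]). *Let $n\ge2$. Suppose that $|a_{j+1}-a_j|\le M$ for $j<n$, and that $G[1,n]\ge2$. Then for some $c\in[1,n]$, a left pattern of height $M$ holds on $[1,c)$ and a right pattern of height $M$ holds on $(c,n]$.*

*Proof.* All entries of positive depth lie in $[0,M]$. Start with $[i_1,j_1]=[1,n]$.

Suppose that $i_t<j_t$ have been chosen with $d_t:=G[i_t,j_t]\ge2$. Consider the subtriangle of entries $G[i,j]$ with $i_t\le i<j\le j_t$. Let $k\ge1$ be least such that all its entries of depth at least $k$ lie in $\{0,d_t\}$. Its row of depth $k$ is not identically zero, since $d_t\neq0$.

If $k=1$, put $c=i_{t+1}=j_{t+1}=i_t$ and stop.

If $k\ge2$, the row of depth $k-1$ is not $\{0,d_t\}$-valued. By Lemma 5 it contains an entry $d_{t+1}=G[i_{t+1},j_{t+1}]>d_t$, and we continue from that entry. The process stops, because the $d_t$ increase and are at most $M$.

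In both cases $j_{t+1}-i_{t+1}=k-1$. So the following entries have depth at least $k$ in the subtriangle, which gives
$$G[i_t,j]\in\{0,d_t\}\quad(j_{t+1}<j\le j_t),\qquad G[i,j_t]\in\{0,d_t\}\quad(i_t\le i<i_{t+1}).$$
The intervals $(j_{t+1},j_t]$ partition $(c,n]$. Put $\lambda=d_t$ on $(j_{t+1},j_t]$ and $\iota(d_t)=i_t$, and extend $\iota$ monotonically with values in $[1,c]$. This is the required right pattern. The second family of relations gives the left pattern in the same way. ∎

**Lemma 7.** *Let $a_1,\dots,a_n$ be independent integer-valued random variables, and fix a right pattern on $K$. Suppose that $K$ contains $N$ disjoint intervals, called blocks. Suppose that for each block there is a switch $(w;b,b')$ such that:*

- *its width is smaller than every level of the pattern;*
- *the terms in the block spell $wb$ with probability at least $\eta$, and spell $wb'$ with probability at least $\eta$.*

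*Then the pattern holds with probability at most $(1-\eta)^N$. The same is true for left patterns, with blocks read from right to left.*

*Proof.* Reveal the sequence from left to right. Consider a block with last index $j$, and condition on all terms before the block. These terms decide (2) at all earlier indices. They also determine the word $u$ running from index $\iota(\lambda(j))$ to just before the block.

By Lemma 4, at least one of the fillings $wb$ and $wb'$ violates (2) at $j$. So (2) holds at $j$ with conditional probability at most $1-\eta$. Multiply these bounds over the blocks. ∎

## 3. The primes: proof of Theorem 1

Baker, Harman and Pintz [2] proved that prime gaps up to $x$ are $O(x^{0.525})$. It therefore suffices to prove the statement about a general $\vartheta$. For large $X$ put
$$\varepsilon=\tfrac12\left(\vartheta-\tfrac25\right),\qquad h=X^{1/15+\varepsilon},\qquad H=X^{1/3+\varepsilon}.$$
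Then $hH=X^\vartheta$, $h\le X^{0.13}$ and $H\le X^{0.4}$.

### 3.1. Results from the literature

Let $\Lambda$ be the von Mangoldt function, and write $e(t)=e^{2\pi it}$. Let $W$ be the product of the primes below $\exp((\log X)^{1/10})$, and put
$$\Lambda^\sharp(n)=\frac W{\varphi(W)}\mathbf 1_{\gcd(n,W)=1}.$$
We use three known results.

**(A)** For all but $o(X)$ integers $y\in[X,2X]$, the interval $(y,y+h]$ contains primes in both classes $1$ and $3$ modulo $4$. This follows from Koukoulopoulos [7, Theorem 1.3] with $Q=4$.

**(B)** For all $y\in[X,2X]$ outside a set of measure $o(X)$,
$$\Big|\sum_{n\in I}(\Lambda-\Lambda^\sharp)(n)\,e(n\alpha)\Big|\le H(\log X)^{-20}$$
for all real $\alpha$ and all intervals $I\subset(y,y+H]$. This is the linear phase case of a theorem of Matomäki, Radziwiłł, Shao, Tao and Teräväinen [8, Theorem 1.1(ii)].

**(C)** Uniformly in even integers $N$, every interval of length $H/20$ contains $\gg H/\log^2X$ integers $n$ with $\gcd(n(N-n),W)=1$. This follows from the fundamental lemma of the sieve [6, Theorem 2.5]. Indeed, we remove one class modulo 2 and at most two classes modulo each odd prime dividing $W$, and these primes are at most $H^{o(1)}$.

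### 3.2. Switches made of primes

**Lemma 8.** *Let $X$ be large and let $y$ satisfy (B). Then $(y,y+H]$ contains*

- *an increasing quadruple of primes $p_1<p_2<p_3<p_4$ with $p_3+p_4=4p_2-2p_1+2$;*
- *a decreasing quadruple of primes $p_1>p_2>p_3>p_4$ with $p_3+p_4=4p_2-2p_1-2$.*

*In either case, if $b_i=(p_i-1)/2$, then $((b_1,b_2);b_3,b_4)$ is a switch of width 1.*

*Proof.* Put $Y=H/20$ and
$$I_1=y+(0,Y),\quad I_2=y+(5Y,6Y),\quad I_3=y+(7Y,8Y),\quad I_4=y+(10Y,20Y).$$
Let $T(g_1,\dots,g_4)$ be the sum of $\prod_ig_i(n_i)$ over integers $n_i\in I_i$ with $2n_1-4n_2+n_3+n_4=2$. Writing $\hat g_i(\alpha)=\sum_{n\in I_i}g_i(n)e(n\alpha)$, we have
$$T(g_1,\dots,g_4)=\int_0^1\hat g_1(2\alpha)\,\hat g_2(-4\alpha)\,\hat g_3(\alpha)\,\hat g_4(\alpha)\,e(-2\alpha)\,d\alpha.$$

Both $\Lambda$ and $\Lambda^\sharp$ are $O(\log X)$ on these intervals. Replace $\Lambda$ by $\Lambda^\sharp$ one argument at a time. In each error term, bound the factor containing $\Lambda-\Lambda^\sharp$ by (B), one other factor trivially, and the last two by Cauchy–Schwarz and Parseval. This gives
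$$|T(\Lambda,\dots,\Lambda)-T(\Lambda^\sharp,\dots,\Lambda^\sharp)|\ll\frac H{\log^{20}X}\cdot H\log X\cdot H\log^2X=\frac{H^3}{\log^{17}X}.$$

By (C) with $N=0$, there are $\gg H^2/\log^4X$ pairs $(n_1,n_2)\in I_1\times I_2$ with both terms coprime to $W$. For each pair, apply (C) on $I_3$ with $N=4n_2-2n_1+2$. For every $n_3\in I_3$ we have
$$N-n_3\in y+(10Y+2,\,17Y+2)\subset I_4.$$
Since $\Lambda^\sharp\ge1$ on its support, $T(\Lambda^\sharp,\dots,\Lambda^\sharp)\gg H^3/\log^6X$. The same lower bound follows for $T(\Lambda,\dots,\Lambda)$.

As $H\le X^{1/2}$, the interval $(y,y+H]$ contains $O(\log X)$ proper prime powers. They contribute $O(H^2\log^5X)$ to the sum. Hence there is a solution in primes, which is an increasing quadruple.

For a decreasing quadruple, reflect the four intervals in the point $y+H/2$ and replace the right side $2$ of the equation by $-2$. The coefficients of the equation sum to zero, so the same proof applies.

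Finally, in the increasing case put $\theta=2b_2-b_1$. Then $G(b_1,b_2,b)=|b-\theta|$ for $b>b_2$, and $b_3+b_4=2\theta+1$. Thus $b_3\le\theta<b_4$, and $|b_4-\theta|=|b_3-\theta|+1$. In the decreasing case, apply this computation to the numbers $-b_i$. ∎

### 3.3. The random deletion

Call the intervals supplied by (A) *short windows*, and those supplied by (B) *long windows*. A greedy selection gives $\gg X/h$ disjoint short windows inside $(X,2X]$. It likewise gives $\gg X/H$ disjoint long windows.

Let $C$ be a large constant, fixed below. For each sufficiently large $k$, put $X=2^k$ and treat the range $(X,2X]$ according to its *type*, which is $k\bmod3$. All coins below are fair and independent.

- **Type 0.** Fix $\lceil CX^\vartheta\log X\rceil$ disjoint short windows. In each, fix two consecutive primes lying in different classes modulo 4. Delete one of the two, chosen by a coin.
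- **Type 1.** Fix $\lceil Ch\log X\rceil$ disjoint long windows, and an increasing quadruple in each. Keep $p_1$, $p_2$ and one of $p_3,p_4$, chosen by a coin. Delete all other primes in the window.
- **Type 2.** Do the same as for type 1, with decreasing quadruples.

There are enough windows, because $X/h\ge X^{0.87}$ and $X/H\ge X^{0.6}$. Since $hH=X^\vartheta$, each range loses $O(X^\vartheta\log X)$ primes. So for every outcome of the coins, the deleted set $\mathcal E$ has the size claimed.

Let $q_1<q_2<\cdots$ be the remaining odd primes, and put $a_j=(q_j-1)/2$. The number of primes kept in a window does not depend on the coins. Each coin affects exactly one term $a_j$, whose index is not random. Hence the $a_j$ are independent, and each dyadic range corresponds to a nonrandom interval of indices.

Each window supplies a block for Lemma 7, with $\eta=1/2$:

- in type 0, a switch with empty word and width at most $h/2$, usable in both directions;
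- in type 1, a switch of width 1, read from left to right;
- in type 2, a switch of width 1, read from right to left.

### 3.4. The left edge is eventually 0 or 1

Fix a large $n$, and let $x$ be the power of two with $x/2<q_n\le x$. This number is not random, and $n+1\le x$.

Every window contains a kept prime. So any deleted prime between $q_j$ and $q_{j+1}$ lies in a window containing $q_j$ or $q_{j+1}$. Windows below $x$ have length at most $x^\vartheta$. The bound on prime gaps therefore gives
$$a_{j+1}-a_j\le M:=\lceil C_0x^\vartheta\rceil\qquad(j<n),$$
where $C_0$ does not depend on $C$. Put $D=\lceil x^{1/15+\varepsilon}\rceil$.

Consider the twelve dyadic ranges making up $(2^{-13}x,\,x/2]$. Fix $C$, in terms of $C_0$ only, so large that each of these ranges has at least $3M\log_2x$ windows if it has type 0, and at least $3D\log_2x$ windows otherwise.

Let $K$ be the index interval of one of these ranges. Call the range **bad** if:

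- it has type 0, and some left or right pattern of height $M$, with all levels greater than $D$, holds on $K$; or
- it has type 1, and some right pattern of height $D$ holds on $K$; or
- it has type 2, and some left pattern of height $D$ holds on $K$.

By (3) and Lemma 7, a range of type 0 is bad with probability at most $2x^{2M}\cdot x^{-3M}$. A range of type 1 or 2 is bad with probability at most $x^{2D}\cdot x^{-3D}$.

*We claim that if $G[1,n]\ge2$, then one of the twelve ranges is bad.* Take $c$ and the two patterns from Lemma 6. Their levels are monotone. So each of $[1,c)$ and $(c,n]$ can be cut into two possibly empty intervals, one with levels at most $D$ and one with levels greater than $D$. This gives four pieces.

Divide the twelve ranges into four groups of three consecutive ranges. At most one group contains the index $c$, and at most one group straddles each of the two cuts. Hence some group lies within a single piece. That group contains a range of each type.

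If the levels on that piece exceed $D$, the range of type 0 is bad. Otherwise the range of type 1 or of type 2 is bad, according as the piece lies to the right or to the left of $c$. This proves the claim.

For large $n$ we conclude that
$$\mathbb P(G[1,n]\ge2)\le8x^{-M}+8x^{-D}\le16n^{-2}.$$
By the Borel–Cantelli lemma, almost surely
$$G(q_1,\dots,q_n)=2G[1,n]\in\{0,2\}\quad\text{for all large }n.$$

### 3.5. Restoring the prime 2

If $a_n$ is chosen by a coin of type 0, then by (1) the parity of $G[1,n]$ is uniform conditionally on the earlier terms. So almost surely $G(q_1,\dots,q_n)=2$ infinitely often.

Put $z_n=G(2,q_1,\dots,q_n)$. Then $z_1$ is odd, and $z_n=|z_{n-1}-G(q_1,\dots,q_n)|$. Hence every $z_n$ is a positive odd integer.

For large $n$, a step with $G(q_1,\dots,q_n)=0$ leaves this integer unchanged. A step with $G(q_1,\dots,q_n)=2$ lowers it by 2, unless it equals 1, in which case it stays 1. Therefore $z_n=1$ for all large $n$. Almost every outcome of the coins thus gives a set $\mathcal E$ as in Theorem 1. ∎

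## 4. I.i.d. sequences: proof of Theorem 2

### 4.1. Switches over an arbitrary alphabet

The next proposition is the counterpart of the shrinking lemma in [1]. There the fold parameters can be chosen one at a time from the support. Here they are entries of the triangle, so a different argument is needed.

**Proposition 9.** *Let $A\subset\mathbb Z$ be finite, with $0\in A$ and $\gcd A=1$. Then there is a switch of width 1 all of whose letters lie in $A$.*

*Proof.* Consider words $w=w_1\cdots w_m$ over $A$ with $w_1\ne0$. Put $w_j=0$ for $j\le0$, and define
$$V_j(t)=G(w_{j-t},\dots,w_j)\qquad(j\le m,\ t\ge0).$$
Then $V_j$ vanishes identically for $j\le0$, and
$$V_j(0)=w_j,\qquad V_j(t+1)=|V_j(t)-V_{j-1}(t)|.\tag{4}$$

*Step 1. If an integer $r$ divides $V_j(t)$ for all large $t$, then $r$ divides $w_1,\dots,w_j$.*

By (4), $V_{j-1}(t)=V_j(t)\pm V_j(t+1)$. So for every $i\le j$, the integer $r$ divides $V_i(t)$ for all large $t$. Suppose inductively that $r$ divides $w_1,\dots,w_{i-1}$. Then $r$ divides $V_{i-1}(t)$ for every $t$. By (4), $V_i(t)\equiv\pm w_i\pmod r$ for every $t$, and hence $r\mid w_i$.

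*Step 2. For $j\ge1$, the number $s_j=\limsup_tV_j(t)$ is a positive integer, and $s_{j+1}\le s_j$.*

The sequence $V_j$ is bounded. It is not eventually zero, by Step 1 with $r>|w_1|$. For large $t$ it lies in $[0,s_j]$. From then on, while $V_{j+1}(t)>s_j$, recurrence (4) lowers $V_{j+1}$ by $V_j(t)$, which is at least 1 infinitely often. So $V_{j+1}$ enters $[0,s_j]$, and by (4) it stays there.

Among the words with $w_1\neq0$ that contain every letter of $A$, choose $w=w_1\cdots w_m$ with $s:=s_m$ as small as possible. By Step 2, every extension of $w$ to the right has $s_j=s$ for all $j\ge m$. We will show that $s=1$.

*Step 3. There is an extension by letters $w_{m+1},\dots,w_{m+L}\in A$ such that, for every $t\ge0$, at least one of $V_{m+1}(t),\dots,V_{m+L}(t)$ is odd.*

Choose $L$ with $2^L>2(m+L)$, and a power of two $T$ with $m+L\le T<2(m+L)$. Modulo 2, recurrence (4) is linear, and iterating it $T$ times gives
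$$V_j(t+T)\equiv V_j(t)+V_{j-T}(t)=V_j(t)\qquad(j\le m+L).$$
So we need only consider $0\le t<T$.

For each such $t$, the map from the parities of $(w_{m+1},\dots,w_{m+L})$ to those of $(V_{m+1}(t),\dots,V_{m+L}(t))$ is a triangular bijection. Each $t$ therefore rules out exactly one parity vector. Since $T<2^L$, some vector remains. It can be realized, because $A$ contains both even and odd numbers.

*Step 4. We have $s=1$.*

Use the extension from Step 3. Choose $t_0\ge1$ such that $V_j(t)\in[0,s]$ for $m\le j\le m+L$ and $t\ge t_0$. There are arbitrarily large $t\ge t_0+L$ with $V_{m+L}(t)=s$. Starting from such an entry, $L$ applications of Lemma 5 show that
$$V_m(u),\dots,V_{m+L}(u)\in\{0,s\}\tag{5}$$
for $u=t-L$. None of the rows used is identically zero, since each leads to the entry $s$.

Suppose that (5) holds for some $u>t_0$. By Step 3, the numbers $V_{m+1}(u),\dots,V_{m+L}(u)$ are not all zero. They are the consecutive absolute differences of $V_m(u-1),\dots,V_{m+L}(u-1)$. So Lemma 5 gives (5) for $u-1$.

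Since $t$ can be arbitrarily large, $V_m(u)\in\{0,s\}$ for all $u\ge t_0$. By Step 1, $s$ divides every letter of $A$. Hence $s=1$.

*Step 5. Construction of the switch.*

Take $b=0$ and an odd $b'\in A$. Apply Step 2 to the words $wb$ and $wb'$. For large $k$, both $G(0^kwb)$ and $G(0^kwb')$ lie in $\{0,1\}$, where $0^k$ denotes $k$ zeros. By (1) their difference is odd. So $(0^kw;b,b')$ is a switch of width 1. ∎

### 4.2. Finite mean

After translating and dividing by $g$, we may assume that the support contains 0 and has greatest common divisor 1. Some finite subset of the support has the same two properties. Proposition 9 gives a switch $(w;b,b')$ of width 1 with letters in the support. Let $\ell$ be the length of $wb$, and let $\eta>0$ be the smaller of the probabilities of the words $wb$ and $wb'$.

Put $M=\lceil\gamma n\rceil$, where $\gamma>0$ is small. In Lemma 6, either $(c,n]$ contains the last $\lfloor(n-1)/2\rfloor$ indices or $[1,c)$ contains the first $\lfloor(n-1)/2\rfloor$. Cut these two intervals into blocks of length $\ell$, discarding any remainder. Then (3) and Lemma 7 give
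$$\mathbb P\Big(G[1,n]\ge2,\ \max_{j<n}|a_{j+1}-a_j|\le M\Big)\le2\binom{n+M}{M}^2(1-\eta)^{\lfloor(n-1)/(2\ell)\rfloor}.$$

For large $n$, the binomial coefficient is $\exp(O(n\gamma\log(1/\gamma)))$. So the right side decays exponentially once $\gamma$ is small enough. Finite mean implies that $\max_{j\le n}|a_j|=o(n)$ almost surely. By Borel–Cantelli, almost surely $G[1,n]\in\{0,1\}$ for all large $n$.

Given the earlier terms, each parity of $G[1,n]$ has probability bounded below, by (1). So both values occur infinitely often.

### 4.3. Infinite mean

Put $S_n=\sum_{i=1}^{n-1}|G[i,n-1]|$, which depends only on $a_1,\dots,a_{n-1}$. Since $f_\theta(y)\ge|y|-|\theta|$, formula (1) gives
$$G[1,n]\ge|a_n|-S_n\qquad(n\ge2).\tag{6}$$

For $n\ge i+2$ we have
$$G[i+1,n]\le G[i,n]+G[i,n-1],\qquad G[i,n]\le\max\big(G[i,n-1],\,G[i+1,n]\big).$$
Hence $(G[i,n])_n$ is bounded if and only if $(G[i+1,n])_n$ is bounded. Boundedness of $(G[1,n])_n$ is therefore a tail event, and has probability 0 or 1.

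Suppose that it has probability 1. Choose $B$ with $\mathbb P(\sup_n|G[1,n]|\le B)\ge\frac12$. Reversing $a_1,\dots,a_{n-1}$ shows that $S_n$ has the same law as $\sum_{j<n}|G[1,j]|$. So the event $U_n=\{S_n\le Bn\}$ has probability at least $\frac12$.

The events $E_n=\{|a_n|\ge(B+1)n\}$ are independent, and $\sum_n\mathbb P(E_n)=\infty$ because the mean is infinite. Also, $U_n$ is independent of the family $(E_k)_{k\ge n}$. Splitting according to the last $n\in[N,N']$ for which $E_n$ occurs gives
$$\mathbb P\Big(\bigcup_{n=N}^{N'}(E_n\cap U_n)\Big)\ge\frac12\,\mathbb P\Big(\bigcup_{n=N}^{N'}E_n\Big).$$
For each $N$, the right side tends to $\frac12$ as $N'\to\infty$. So with probability at least $\frac12$, the event $E_n\cap U_n$ occurs infinitely often. By (6), $G[1,n]\ge n$ whenever it occurs. This contradicts boundedness and completes the proof of Theorem 2. ∎

## 5. Linear growth: proof of Theorem 3

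We choose $1=n_1<n_2<\cdots$ inductively, and put $F(n)=4n_k$ for $n_k\le n<n_{k+1}$.

Suppose that $n_1,\dots,n_k$ have been chosen, and provisionally put $F(n)=4n_k$ for all $n\ge n_k$. All entries of the resulting triangle lie in $[0,4n_k)$. For $i\ge n_k$, the probability that $G[i,n-1]\ge2$ depends only on $n-i$. By Theorem 2 it tends to zero as $n-i\to\infty$.

Consequently the number $Z_n$ of indices $i<n$ with $G[i,n-1]\ge2$ has expectation $o(n)$. With $S_n$ as in §4.3, we have $S_n\le n+4n_kZ_n$. By Markov's inequality we can therefore choose $n_{k+1}>n_k$ with
$$\mathbb P(S_{n_{k+1}}>2n_{k+1})\le2^{-k}.$$
This event involves only terms with index below $n_{k+1}$, so later choices do not change its probability.

By Borel–Cantelli, almost surely $S_{n_k}\le2n_k$ for all large $k$. The events $\{a_{n_k}\ge3n_k\}$ are independent and have probability $\frac14$, so almost surely infinitely many of them occur. For all large such $k$, inequality (6) gives $G[1,n_k]\ge n_k$. ∎
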